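# A short proof of the Möbius covariance of connection probabilities in critical percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Camia proved that the normalised $n$-point connection probabilities of critical site percolation on the triangular lattice converge to Möbius covariant functions. We give a short proof that uses fewer inputs. It rests on an elementary inequality between four connection probabilities, which lets one replace a vertex by a small disc. The proof needs no coupling, no conditioning in the continuum, and no previously known ratio limit theorem.

## 1. Introduction

Let $a\mathbb T\subset\mathbb C$ be the triangular lattice of mesh $a$, with a vertex at $0$. Identify each vertex with the closed hexagon of the dual lattice centred at it. Colour the hexagons black (open) or white independently, with probability $1/2$ each. A *cluster* is a connected component of the union of the hexagons of one colour.

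For nonempty sets $K_1,\dots,K_n\subset\mathbb C$, put
$$p_a(K_1,\dots,K_n)=\mathbb P(\text{some black cluster meets each of }K_1,\dots,K_n)>0 .$$
We write $x$ for $\{x\}$, and set
$$B(x,r)=\{z:|z-x|\le r\},\qquad E(x,R)=\{z:|z-x|\ge R\},\qquad \pi_a=p_a(0,E(0,1)).$$

**Theorem** (Camia [2, Theorem 1.1]). *Let $n\ge2$, let $x_1,\dots,x_n\in\mathbb C$ be distinct, and let $x_i^a\in a\mathbb T$ tend to $x_i$ as $a\to0$. Then the limit*
$$P_n(x_1,\dots,x_n)=\lim_{a\to0}\pi_a^{-n}\,p_a(x_1^a,\dots,x_n^a)$$
*exists, lies in $(0,\infty)$, and does not depend on the choice of the $x_i^a$. For every Möbius transformation $M$ with $M(x_i)\neq\infty$ for all $i$,*
$$P_n(M(x_1),\dots,M(x_n))=\prod_{i=1}^n|M'(x_i)|^{-5/48}\;P_n(x_1,\dots,x_n).$$

### Previous work

The statement was essentially conjectured by Aizenman [1]. The case $n=2$ also follows from the work of Garban, Pete and Schramm [7].

The proof in [2] couples measures conditioned on different one-arm events. Using three auxiliary scales, it defines continuum probabilities conditioned on events of probability zero. It imports from [7] the ratio limit theorem
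$$\lim_{a\to0}\pi_{\lambda a}/\pi_a=\lambda^{5/48}\qquad(\lambda>0), \tag{1}$$
which rests on a further coupling. It then treats isometries, dilations and inversion in turn.

The later extensions by Camia and Feng [3] follow the same scheme, and I know of no simpler complete proof. Conijn [6] had used a coupling to pass between small sets and vertices in the half-plane. Hillairet [9] gave a short site-by-site coupling that constructs Kesten's incipient infinite cluster [10].

### What is new

We give a new proof of the full theorem above. The other results of [2], on subdomains and on a spin field, are not treated. There are three simplifications.

1. The couplings and conditioned measures are replaced by one explicit lattice inequality, Lemma 1, which I have not found in the literature. Its proof uses a supermartingale and Cauchy–Schwarz. Only one auxiliary scale remains.
2. The ratio limit (1) is no longer an input. It follows in a few lines from the same inequality.
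3. Existence and covariance under all Möbius maps follow together from a single one-sided comparison, (11). No connection event has to be shown to be a continuity set for the scaling limit.

Several ideas are borrowed. Factorising a connection across a black circuit goes back to Kesten [10]. Locating the circuit by exploring an unconditioned configuration is the idea behind the couplings in [2, 9]. Inequality (2) is modelled on the induction step in the usual proof of Harris's inequality. The Cesàro argument that identifies the exponent is from [7].

## 2. Inputs

We use three published results, all of which are also used in [2].

**(I1) Harris's inequality and the Russo–Seymour–Welsh estimates** (see [13]). An increasing event and a decreasing event are negatively correlated. There are $c,C>0$ such that
$$p_a(B(x,r),E(x,R))\le C(r/R)^c\qquad\text{for }a\le r\le R.$$
In particular, all clusters are almost surely bounded. Also, $\liminf_{a\to0}p_a(K_1,\dots,K_n)>0$ for fixed sets $K_i$ with nonempty interiors.

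**(I2) The one-arm exponent** [11]. As $a\to0$, $\pi_a=a^{5/48+o(1)}$.

**(I3) The scaling limit of interfaces.** The edges between black and white hexagons form disjoint Jordan curves, called *interfaces*. Let $\Lambda_a$ be the collection of these loops. Give loops the uniform spherical distance modulo reparametrisation, and give closed collections of loops the induced Hausdorff distance. (One-point loops are added to make the collections closed. They play no role.)

As $a\to0$, $\Lambda_a$ converges in law to a collection $\Lambda$, the whole-plane $\mathrm{CLE}_6$ ([4, 5], building on [12]). The law of $\Lambda$, with orientations ignored, is invariant under Möbius transformations [8, Theorem 1.1].

## 3. An exchange inequality

**Lemma 1.** *Let $r>0$ and $R>r+2a$. Let $K,K'$ be nonempty subsets of $B(x,r)$. Let $Y,Y'$ be nonempty finite lists of nonempty subsets of $E(x,R)$. Then*
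$$\frac{p_a(K,Y)}{p_a(K,Y')}\ \ge\ \theta^2\,\frac{p_a(K',Y)}{p_a(K',Y')},\qquad\text{where }\ \theta=1-p_a\big(B(x,r+2a),E(x,R)\big).$$

*Proof.* Let $U$ and $U'$ be the events that define $p_a(K,Y)$ and $p_a(K,Y')$. For disjoint finite sets $D,S$ of hexagons, let
$$m(D,S)=\min_\xi\frac{\mathbb P(U\mid\xi)}{\mathbb P(U'\mid\xi)} .$$
The minimum is over colourings $\xi$ of $D\cup S$ in which $S$ is black and the denominator is positive. The all-black colouring qualifies.

*One step.* For a hexagon $v\notin D\cup S$, put $m^+=m(D,S\cup\{v\})$ and $m^-=m(D\cup\{v\},S)$. Then $m^+\ge m^-$, because $m^+$ is a minimum over fewer colourings.

Take $\xi$ as above, and extend it to $\xi^+$ and $\xi^-$ by colouring $v$ black and white respectively. Since $U'$ is increasing, $\mathbb P(U'\mid\xi^+)\ge\mathbb P(U'\mid\xi^-)$. Hence
$$\mathbb P(U\mid\xi)\ \ge\ \tfrac12m^+\,\mathbb P(U'\mid\xi^+)+\tfrac12m^-\,\mathbb P(U'\mid\xi^-)\ \ge\ \tfrac12(m^++m^-)\,\mathbb P(U'\mid\xi).$$
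Therefore
$$m(D,S)\ \ge\ \tfrac12\,m(D,S\cup\{v\})+\tfrac12\,m(D\cup\{v\},S). \tag{2}$$

*Exploration.* Start with $S=\emptyset$ and $D=D_0$, the set of hexagons that meet $B(x,r)$. While some hexagon outside $D\cup S$ is adjacent to $D$, reveal the first such hexagon in a fixed order. Add it to $S$ if it is black, and to $D$ if it is white. White clusters are bounded, so this stops almost surely at some pair $(D_*,S_*)$.

By (2), $m$ is a nonnegative supermartingale along the exploration. Averaging over the colourings of $D_0$, and then using Fatou's lemma, we get
$$\frac{p_a(K,Y)}{p_a(K,Y')}\ \ge\ m(D_0,\emptyset)\ \ge\ \mathbb E\,[m(D_*,S_*)]. \tag{3}$$

Let $G$ be the event that no hexagon of $D_*$ meets $E(x,R)$. If $G$ fails, a white cluster meets both $B(x,r+2a)$ and $E(x,R)$. So $\mathbb P(G)\ge\theta$ by colour symmetry.

*The final value.* Fix an outcome $(D_*,S_*)$ in $G$. The set $D_*$ is connected, so its outer boundary is a Jordan curve $J$. The hexagons lining $J$ on the outside form a connected set $\Gamma$, and $\Gamma\subset S_*$ because the exploration has stopped. Every hexagon that meets $B(x,r)$ is inside $J$, and every hexagon that meets $E(x,R)$ is outside $J$. Thus, when $S_*$ is black, $U$ occurs if and only if both of the following hold:

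- $K$ is joined to $\Gamma$ by black hexagons inside $J$;
- each set in $Y$ is joined to $\Gamma$ by black hexagons outside $J$.

Given a colouring $\xi$ of $D_*\cup S_*$ with $S_*$ black, these two events are independent. Since $D_*$ lies inside $J$, the conditional probability $u>0$ of the second event depends only on $(D_*,S_*)$ and $Y$, and not on $\xi$ or $K$.

Define $u'$ in the same way from $Y'$. The probability of the first event cancels in the ratio defining $m$, so $m(D_*,S_*)=u/u'$.

Now apply (3) to $(K,Y,Y')$ and to $(K',Y',Y)$. The exploration is the same in both cases, so Cauchy–Schwarz gives
$$\frac{p_a(K,Y)}{p_a(K,Y')}\cdot\frac{p_a(K',Y')}{p_a(K',Y)}\ \ge\ \mathbb E\Big[\frac u{u'}\mathbf 1_G\Big]\,\mathbb E\Big[\frac{u'}u\mathbf 1_G\Big]\ \ge\ \mathbb P(G)^2\ \ge\ \theta^2. \qquad\square$$

## 4. Connections between discs

It is easiest to read connections off the interfaces when colours are ignored. So let
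$$q_a(K_1,\dots,K_n)=\tfrac12\,\mathbb P(\text{some cluster, of either colour, meets each of }K_1,\dots,K_n).$$
By Harris's inequality, a black and a white such cluster both exist with probability at most $p_a^2$. Hence
$$p_a-\tfrac12p_a^2\ \le\ q_a\ \le\ p_a. \tag{4}$$

A *disc* will mean a closed round disc in the Riemann sphere $\hat{\mathbb C}$. We regard $E(x,R)$ as a disc by adding $\infty$.

**Lemma 2.** *Let $\mathbf B=(B_1,\dots,B_n)$ and $\mathbf B'=(B_1',\dots,B_n')$ each consist of pairwise disjoint discs. Suppose that a Möbius transformation $M$ maps each $B_i$ into the interior of $B_i'$. Then*
$$\limsup_{a\to0}q_a(\mathbf B)\le\liminf_{a\to0}q_a(\mathbf B').$$

*Proof.* Say that a loop *separates* $B_i$ and $B_j$ if it lies in the annulus $\hat{\mathbb C}\setminus(B_i\cup B_j)$ and is not contractible there. For a Jordan curve, this means that it has one disc strictly on each side. Let $\Sigma(\mathbf B)$ be the set of loop collections in which some loop separates two of the discs. We claim that
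$$2q_a(\mathbf B)=1-\mathbb P(\Lambda_a\in\Sigma(\mathbf B)). \tag{5}$$

If an interface separates two discs, then no cluster meets both. For the converse, form the graph whose vertices are the clusters and whose edges are the interfaces between them. By the Jordan curve theorem it is a tree. The clusters that meet $B_i$ form a subtree $T_i$.

Finitely many pairwise intersecting subtrees have a common vertex: root the tree and take the deepest of their top vertices. So if no cluster meets all the discs, then some $T_i$ and $T_j$ are disjoint. Any edge on the shortest path between them is an interface separating $B_i$ and $B_j$. This proves (5).

For small $\varepsilon$, a loop within distance $\varepsilon$ of a loop $\ell$ is homotopic to $\ell$ in the $\varepsilon$-neighbourhood of $\ell$, by moving along geodesics. It follows that $\Sigma(\mathbf B)$ is open. Since $M(B_i)$ is at positive distance from the complement of $B_i'$, it also follows that $\overline{\Sigma(\mathbf B')}\subset\Sigma(M\mathbf B)$. By (I3) and the portmanteau theorem,
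$$\liminf_{a\to0}\mathbb P(\Lambda_a\in\Sigma(\mathbf B))\ \ge\ \mathbb P(\Lambda\in\Sigma(\mathbf B))\ =\ \mathbb P(\Lambda\in\Sigma(M\mathbf B))\ \ge\ \limsup_{a\to0}\mathbb P(\Lambda_a\in\Sigma(\mathbf B')).$$
Now use (5) for $\mathbf B$ and for $\mathbf B'$. $\square$

## 5. Proof of the theorem

For positive quantities depending on $a$ and $r$, write $X\approx Z$ if
$$\limsup_{a\to0}|\log(X/Z)|\longrightarrow0\quad\text{as $r\to0$ outside some countable set.}$$
This relation is transitive and respects products and quotients. Put
$$f_a(r)=q_a(B(0,r),E(0,1)).$$

### Step 1. From vertices to discs

Fix $\lambda,R>0$. Let $x^a$ be a vertex, and let $Y,Y'$ be lists of subsets of $E(x^a,R)$ as in Lemma 1. They may depend on $a$ and $r$. Apply Lemma 1 to the sets $\{x^a\}$ and $B(x^a,\lambda r)$, in both orders. By (I1), $\theta\approx1$, so
$$\frac{p_a(x^a,Y)}{p_a(x^a,Y')}\approx\frac{p_a(B(x^a,\lambda r),Y)}{p_a(B(x^a,\lambda r),Y')}. \tag{6}$$
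Both probabilities on the right are at most $C(\lambda r/R)^c$ for small $a$. By (4), either of them may therefore be replaced by the corresponding $q_a$.

Now fix $\lambda_1,\dots,\lambda_n>0$ and put $B_i=B(x_i^a,\lambda_ir)$. For $i=1,\dots,n$ in turn, apply (6) at $x_i^a$ with
$$Y=(B_1,\dots,B_{i-1},x_{i+1}^a,\dots,x_n^a),\qquad Y'=(E(x_i^a,1)).$$
Any $R<\min(1,\min_{j\ne k}|x_j-x_k|)$ will do. By translation invariance, the $i$th application replaces $x_i^a$ by $B_i$, and one factor $\pi_a$ by $f_a(\lambda_ir)$. Thus
$$\frac{p_a(x_1^a,\dots,x_n^a)}{\pi_a^n}\approx\frac{q_a\big(B(x_1^a,\lambda_1r),\dots,B(x_n^a,\lambda_nr)\big)}{f_a(\lambda_1r)\cdots f_a(\lambda_nr)}. \tag{7}$$

### Step 2. The denominators

Let $0<r<s<1$. Lemma 2 with $M(z)=tz$, where $1<t<s/r$, gives
$$\limsup_{a\to0}f_a(r)\le\liminf_{a\to0}f_a(s).$$
So the open intervals $(\liminf_af_a(r),\limsup_af_a(r))$ are disjoint for distinct $r$, and all but countably many are empty. Hence $f(r)=\lim_{a\to0}f_a(r)$ exists for $r$ outside a countable set. It is positive by (I1) and (4).

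Fix $\lambda>0$ and apply (6) at the origin with $Y=(E(0,1/\lambda))$ and $Y'=(E(0,1))$. Rescaling both numerators by $\lambda$ gives
$$\frac{\pi_{\lambda a}}{\pi_a}\approx\frac{f_{\lambda a}(\lambda r)}{f_a(r)}\approx\frac{f(\lambda r)}{f(r)}. \tag{8}$$
The left side does not depend on $r$, and the right side does not depend on $a$. So $\log(\pi_{\lambda a}/\pi_a)$ satisfies Cauchy's criterion as $a\to0$, and has a finite limit $L$. If $\lambda<1$, Cesàro's lemma and (I2) give
$$L=\lim_{k\to\infty}\frac1k\sum_{j=0}^{k-1}\log\frac{\pi_{\lambda^{j+1}}}{\pi_{\lambda^j}}=\lim_{k\to\infty}\frac{\log\pi_{\lambda^k}}k=\frac5{48}\log\lambda .$$
The case $\lambda>1$ follows by taking reciprocals. This proves (1). By (8), we conclude that
$$f_a(\lambda r)\approx f(\lambda r)\approx\lambda^{5/48}f(r). \tag{9}$$

### Step 3. Existence and covariance

Let $M$ be as in the theorem, put $y_i=M(x_i)$, and choose any vertices $y_i^a\to y_i$. Write
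$$X_a=\pi_a^{-n}p_a(x_1^a,\dots,x_n^a),\qquad Z_a=\pi_a^{-n}p_a(y_1^a,\dots,y_n^a).$$
Fix $\lambda_i>|M'(x_i)|$. By (7) and (9),
$$X_a\approx\frac{q_a\big((B(x_i^a,r))_{i\le n}\big)}{f(r)^n},\qquad Z_a\prod_{i=1}^n\lambda_i^{5/48}\approx\frac{q_a\big((B(y_i^a,\lambda_ir))_{i\le n}\big)}{f(r)^n}. \tag{10}$$
Fixing one small $r$ outside the exceptional set and using (I1) and (4), we see that $X_a$ and $Z_a$ stay bounded away from $0$ and $\infty$ as $a\to0$.

Choose $t>1$ with $t^2|M'(x_i)|<\lambda_i$ for all $i$. For small $r$, $M$ maps $B(x_i,tr)$ into the interior of $B(y_i,\lambda_ir/t)$, and each of these two families of discs is pairwise disjoint. For such an $r$ and small $a$,
$$B(x_i^a,r)\subset B(x_i,tr),\qquad B(y_i,\lambda_ir/t)\subset B(y_i^a,\lambda_ir).$$
Since $q_a$ is increasing in each set, Lemma 2 shows that the upper limit of the first numerator in (10) is at most the lower limit of the second. The denominators agree and do not depend on $a$. Letting $r\to0$ and then $\lambda_i\downarrow|M'(x_i)|$, we obtain
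$$\limsup_{a\to0}X_a\ \le\ \prod_{i=1}^n|M'(x_i)|^{5/48}\;\liminf_{a\to0}Z_a. \tag{11}$$

With $M$ the identity, (11) shows that the limit $P_n(x_1,\dots,x_n)$ exists and does not depend on the approximating vertices. By the bounds above, it lies in $(0,\infty)$. For general $M$, (11) now reads
$$P_n(x_1,\dots,x_n)\le\prod_{i=1}^n|M'(x_i)|^{5/48}\;P_n(M(x_1),\dots,M(x_n)).$$
Applying this to $M^{-1}$ at the points $M(x_i)$ gives the reverse inequality. $\blacksquare$
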